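# Rounding of the Entanglement Transition at Finite $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At infinite $N_c$, the entanglement entropy of a slab in a confining theory with a gravity dual has a corner at a critical width. Klebanov, Kutasov and Murugan asked whether this transition persists at finite $N_c$, and of what order it is. We show that on a lattice in $2+1$ or $3+1$ dimensions it cannot be first order. For sites of any finite dimension, the von Neumann entropy per unit area is continuously differentiable along every gapped path of Hamiltonians that starts from a product state. The proof uses neither holography nor a $1/N_c$ expansion. The mechanism is that of Imry and Ma, with the quantum fluctuations of the modular Hamiltonian in place of quenched disorder. We also solve a model whose entropy has a corner at $N=\infty$ and at no finite $N$, although its second Rényi entropy has one for every $N\ge3$. Our estimates are not uniform in the lattice spacing.

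## 1. Introduction

Take a gauge theory in $d+1$ dimensions in its vacuum. Let $A$ be a slab of width $l$, infinite in the $d-1$ transverse directions, with entanglement entropy

$$S=-\mathrm{Tr}\,\rho_A\ln\rho_A . \tag{1.1}$$

If the theory has a gravity dual, $S$ is given at leading order in $N_c$ by the area of a minimal surface [1]. Klebanov, Kutasov and Murugan [2] found that in confining backgrounds a connected and a disconnected surface exchange dominance at a width $l_{\rm crit}$, where $\partial_lS$ jumps. Criteria for this behavior were given in [3]. It also occurs in gapped theories that do not confine [4].

These results hold at $N_c=\infty$, and the fate of the transition at finite $N_c$ was left open in [2]. Finite $N_c$ need not smooth it, since the slab is infinite and so has a thermodynamic limit of its own. Thermal deconfinement, to which the transition is usually compared, is still first order for $SU(3)$. Simulations, which use two replicas, have not settled the matter. Evidence for a jump in $SU(2)$ was reported in [5], while [6] found smooth behavior in $SU(3)$; see also [7]. For surfaces of finite area, area fluctuations smooth the transition through a correction of order $\sqrt S$ [8]. That correction vanishes per unit area for an infinite slab, so it does not decide the question either.

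In this paper we determine what happens in the lattice-regulated theory. There the slab is a fixed number of sites wide, and its physical width is varied through the coupling. Our result is the following.

> *Consider a lattice system in $d=2$ or $3$ with finite-dimensional sites, invariant under transverse translations. Let $\psi(t)$ be obtained from a product state by an almost local evolution, as defined in section 2. This includes the ground states along any uniformly gapped path of finite-range Hamiltonians that starts from a product ground state. Then the entropy per unit area $s(t)$ of a slab exists and is continuously differentiable. The finite-volume derivatives converge to $s'(t)$ locally uniformly.*

To our knowledge, the best previous general result is that $s(t)$ is Lipschitz [9], which allows corners. The improvement is special to the von Neumann entropy. Rényi entropies can be singular inside a gapped phase [10], and we give an example that obeys our hypotheses.

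The argument is modeled on the rounding of first order transitions by quenched disorder in two dimensions, predicted by Imry and Ma [11] and proved by Aizenman and Wehr [12]. Their theorem and its quantum version [13] need random couplings. Here there are none, and the fluctuating quantities need not commute. We replace the average over disorder by an analysis of the modular flow.

The idea is to change $t$ by $b/R$ in a transverse square of side $R$. In $d=3$ this displaces one collective oscillator by an amount $b$. We show that the entropy responds linearly in $b$, up to $o(R)$. A corner in $s$ would give a nonlinear term of size $|b|R$. The edge of the square contributes only $O(R)$, uniformly in $b$, so it cannot cancel this term at large $b$.

Section 2 sets up the problem and derives the basic estimates. Section 3 reduces the result to a statement about a square patch, which is proved in section 4. Section 5 treats a solvable model. In section 6 we return to gauge theory, and in section 7 we discuss the limits of the argument.

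## 2. Modular flow and local operators

We work in $d=3$. The case $d=2$ follows by stacking decoupled copies. The sites have coordinates $(x_1,y)$, with $|x_1|\le M$ and $y$ on a two-dimensional torus of side $M$. We let $M\to\infty$ through powers of two. The region $A$ is $1\le x_1\le l$, with $l$ fixed.

Let $|0\rangle$ be a product state, invariant under translations of $y$. For $t$ in a bounded interval, define

$$\psi_M(t)=U_M(t)|0\rangle,\qquad i\partial_tU_M=H_M(t)U_M,\qquad U_M(0)=1,\qquad s_M(t)=\frac{S(\psi_M(t))}{M^2}. \tag{2.1}$$

The generator is a sum $H_M=\sum_Zh^M_Z(t)$ of Hermitian terms supported on cubes $Z$ of side $|Z|$. We call it *almost local* if $\|h^M_Z(t)\|\le C_n|Z|^{-n}$ for every $n$, uniformly in $M$ and $t$. We assume this, along with invariance under translations of $y$. We also assume that each $h_Z^M(t)$ converges as $M\to\infty$, uniformly in $t$, to a continuous function of $t$. Finitely many jumps in $t$ may be allowed, and the result then holds away from them.

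We use two standard facts.

The first is the Lieb–Robinson bound [14]. Let $V$ be generated in bounded time by an almost local Hamiltonian, and let $O$ be supported in $Z$. Then

$$VOV^\dagger=\sum_{k\ge0}O_k,\qquad \|O_k\|\le C_n\|O\|\,|Z|^3(1+k)^{-n}\quad\text{for every }n, \tag{2.2}$$

where $O_k$ is supported within distance $k$ of $Z$. The $O_k$ can be defined by partial traces, so they are Hermitian if $O$ is.

The second is quasi-adiabatic continuation [15]. Take a continuously differentiable family of finite-range Hamiltonians, invariant under translations of $y$, with a unique ground state and a gap bounded below uniformly in $M$ and $t$. Its ground states are then related by an evolution of the above type.

Now let $\phi$ be any unit vector, and let $K_\phi=-\ln\rho_A(\phi)$ on the support of $\rho_A(\phi)$. Define

$$T_\tau\phi=e^{i\tau K_\phi}\phi . \tag{2.3}$$

This map is nonlinear, because every vector is moved by its own modular Hamiltonian. It leaves $\rho_A$ unchanged, so it is a bijection of the unit sphere with inverse $T_{-\tau}$. For an operator $O$ and unit vectors $\phi,\chi$, set

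$$G(\tau)=\langle T_\tau\phi|O|T_\tau\chi\rangle,\qquad \Gamma_O(\phi,\chi)=G'(0)=i\langle\phi|OK_\chi\chi\rangle-i\langle K_\phi\phi|O\chi\rangle . \tag{2.4}$$

The entropy is a $C^1$ function of the vector, since $x^2\ln x^2$ is a $C^1$ function of a Schmidt coefficient $x$. Its variation is $\delta S=2\,\mathrm{Re}\langle\delta\phi|K_\phi\phi\rangle$. Hence for Hermitian $O$,

$$\frac{d}{db}S(e^{-ibO}\phi)\Big|_{b=0}=\Gamma_O(\phi,\phi). \tag{2.5}$$

Suppose the part of the support of $O$ that lies in $A$ has Hilbert space dimension $q$. We claim that for real $\tau$ and all unit vectors $\phi,\chi$,

$$|G^{(n)}(\tau)|\le e\,n!\,(2+4\ln q)^n\,\|O\| . \tag{2.6}$$

To see this, insert the Schmidt decompositions of the two vectors, with nonzero probabilities $p_i$ and $p'_k$:

$$G(\tau)=\sum_{i,k}p_i^{\frac12+i\tau}\,(p'_k)^{\frac12-i\tau}\,\langle ii|O|k'k'\rangle .$$

This is an entire function, bounded by $\|O\|$ on the real axis. Regard vectors as matrices with one index in $A$ and one in its complement. On the lines $\mathrm{Im}\,\tau=\pm\frac12$, one of the two vectors has operator norm $1$ and the other has trace norm $1$.

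Write $O=\sum_{\mu,\nu=1}^q|\mu\rangle\langle\nu|\otimes O_{\mu\nu}$. Each term acts by left and right matrix multiplication, and so multiplies either norm by at most $\|O\|$. Thus $|G|\le q^2\|O\|$ on both lines. The three lines theorem gives $|G(\tau)|\le\|O\|\,q^{4|\mathrm{Im}\,\tau|}$ between them. Cauchy's estimate on a circle of radius $1/(2+4\ln q)$ then gives (2.6).

This is a commutator estimate of the type known in interpolation theory [16]. For $n=1$ and $\phi=\chi$ it reproduces the logarithmic bound on entangling rates of [9]. We will also need $n=2$ and $\phi\ne\chi$. By (2.2), the bounds on $G'$ and $G''$ extend to $VOV^\dagger$, with constants that depend on $|Z|$ but not on $M$.

An operator supported outside $A$ has zero rate (2.5). Summing (2.6) over those terms of (2.2) that reach $A$, we find for any $H=\sum_Zh_Z$

$$|\Gamma_{VHV^\dagger}(\phi,\phi)|\le C\|H\|_*,\qquad \|H\|_*\equiv\sum_Z\frac{\|h_Z\|\,|Z|^6}{(1+\mathrm{dist}(Z,A))^2}. \tag{2.7}$$

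Finally, let $U_1,U_2$ be two almost local evolutions up to time $t$. The path $U_1(t,u)U_2(u,0)\chi$ joins $U_1\chi$ to $U_2\chi$. It is generated by a conjugate of $H_2(u)-H_1(u)$. Therefore, for every initial vector $\chi$,

$$|S(U_1\chi)-S(U_2\chi)|\le C\int_0^tdu\,\|H_1(u)-H_2(u)\|_* . \tag{2.8}$$

In particular, consider a wall that extends along $x_1$ and has transverse length $P$. Deleting all terms that cross it changes the entropy by at most $CP$.

## 3. Reduction to a square patch

Fix $t$, and take any sequences $t_j\to t$ and $M_j\to\infty$. We will show that

$$s'_{M_j}(t_j)\ \text{ converges to a limit that depends only on } t. \tag{3.1}$$

This implies the result. A diagonal argument applied to (3.1) shows that the limit is continuous in $t$ and that $s_M'$ converges to it locally uniformly. The $s_M'$ are uniformly bounded by (2.7), and $s_M(0)=0$. Integration then gives $s_M\to s$ with $s\in C^1$.

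Write $U=U_{M_j}(t_j)$, $H=H_{M_j}(t_j)$ and $\psi=U|0\rangle$, so that $s'_{M_j}(t_j)=\Gamma_H(\psi,\psi)/M_j^2$. By (2.2), $\tilde H=U^\dagger HU$ is almost local. Each of its terms converges as $j\to\infty$ to a limit that depends only on $t$.

Let $r$ be a power of two. Divide the region $|x_1|\le r$ into blocks of transverse size $r\times r$, labeled by the points $x$ of a square lattice. Let $O_x$ be the sum of the limiting terms of $\tilde H$ that lie inside block $x$. By dominated convergence,

$$\limsup_j\ M_j^{-2}\,\Big\|\tilde H-\sum_xO_x\Big\|_*\le\epsilon_r,\qquad \epsilon_r\to0\ \text{ as } r\to\infty .$$

Within a block, write $(O_x-\langle0|O_x|0\rangle)|0\rangle=\lambda|1\rangle$. Here $\lambda\ge0$, and $|1\rangle$ is a unit vector orthogonal to $|0\rangle$. Define

$$\alpha_x=U\,|0\rangle\langle1|_x\,U^\dagger,\qquad p_x=\alpha_x+\alpha_x^\dagger,\qquad m_x(\phi)=\Gamma_{p_x}(\phi,\phi)=2\,\mathrm{Re}\,\Gamma_{\alpha_x}(\phi,\phi). \tag{3.2}$$

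The vectors $UO_xU^\dagger\psi$ and $\lambda p_x\psi$ differ by a real multiple of $\psi$, so the two operators have the same rate at $\psi$. By translation invariance, $c_j\equiv m_x(\psi)$ is independent of $x$, and it is bounded by (2.6). Using (2.7),

$$\limsup_j\big|s'_{M_j}(t_j)-\lambda r^{-2}c_j\big|\le C\epsilon_r ,$$

with $C$ independent of $r$. It is therefore enough to prove, for each fixed $r$, that $c_j$ has a limit depending only on $t$. From now on constants may depend on $r$, and transverse lengths are counted in blocks.

For a square $\Lambda$ of side $R$, let

$$W_\Lambda(\theta)=\exp\Big(-i\theta\sum_{x\in\Lambda}p_x\Big).$$

The state $W_\Lambda(\theta)\psi$ is $U$ applied to a product state, in which each block of $\Lambda$ is $\cos\theta|0\rangle-i\sin\theta|1\rangle$.

Delete from the generator of $U$ all terms that cross the wall around $\Lambda$. By (2.8), this changes $S(W_\Lambda(\theta)\psi)$ by at most $CR$, for every $\theta$. The state then factorizes into a column over $\Lambda$ and a remainder, and the remainder does not depend on $\theta$. By (2.8) again, the entropy of the isolated column converges as $j\to\infty$ to a limit $S_R(\theta)$, which is the same for all sequences $(t_j,M_j)$.

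Cutting a column of side $kR$ into $k^2$ columns of side $R$ gives

$$\left|\frac{S_{kR}(\theta)}{(kR)^2}-\frac{S_R(\theta)}{R^2}\right|\le \frac CR .$$

Comparing two sides $R_1,R_2$ with $R_1R_2$, we see that $f(\theta)=\lim_R S_R(\theta)/R^2$ exists and that $|S_R-R^2f|\le CR$. Thus

$$\limsup_j\Big|S(W_\Lambda(\theta)\psi)-S(\psi)-R^2\big[f(\theta)-f(0)\big]\Big|\le C_0R . \tag{3.3}$$

The constant $C_0$ is independent of $R$ and $\theta$, and $f$ is independent of the sequences. In the next section we show that every limit point of $c_j$ equals $f'(0)$.

## 4. Linear response of the patch

Pass to a subsequence along which $c_j\to c$. Take a second square $\Lambda'$, of side $R'\ge R$ and disjoint from $\Lambda$. We will send first $j\to\infty$, then $R'\to\infty$, and then $R\to\infty$. The symbol $\approx$ means that the absolute value or norm of the difference vanishes in this iterated limit, with each step taken as a $\limsup$.

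Fix $b_0>0$, and let $\phi(b)=W_\Lambda(b/R)\psi$. All estimates below are uniform for $|b|\le b_0$. Our aim is to prove that

$$\frac1R\frac{d}{db}S(\phi(b))=\frac1{R^2}\sum_{x\in\Lambda}m_x(\phi(b))\approx c . \tag{4.1}$$

**The collective mode.** Define

$$a=\frac1{\|u\|}\sum_xu_x\alpha_x,\qquad u_x=\begin{cases}1/R,&x\in\Lambda,\\-R/R'^2,&x\in\Lambda',\\0,&\text{otherwise}.\end{cases} \tag{4.2}$$

Then $\sum_xu_x=0$, $\sum_x|u_x|=2R$ and $\|u\|^2=1+R^2/R'^2\approx1$. Set $\mathcal T_\sigma=T_{\sigma/R}$ for $\sigma=\pm1$, and $\mu=\Gamma_a/R$.

Apply (2.6) to the identity and to each $\alpha_x$, and use Taylor's theorem. Uniformly in the unit vectors $\phi,\chi$, we get $|\mu(\phi,\chi)|\le C$ and

$$\langle\mathcal T_\sigma\phi|\mathcal T_\sigma\chi\rangle=\langle\phi|\chi\rangle+O(1/R), \tag{4.3}$$

$$\langle\mathcal T_\sigma\phi|a|\mathcal T_\sigma\chi\rangle=\langle\phi|a|\chi\rangle+\sigma\mu(\phi,\chi)+O(1/R). \tag{4.4}$$

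Since $\mathcal T_\sigma$ is onto, taking the supremum over $\phi$ in (4.4) gives

$$\|a\mathcal T_\sigma\chi\|\le\|a\chi\|+\sup_\phi|\mu(\phi,\chi)|+O(1/R). \tag{4.5}$$

It is convenient to regard $a$ as an exact oscillator. After undoing $U$, embed each block in the product of an oscillator and an auxiliary space. Send $|0\rangle$ and $|1\rangle$ to the first two oscillator levels, with a common auxiliary vector. Send the remaining basis states to the oscillator ground state, with orthogonal auxiliary vectors. The oscillator lowering operator preserves the physical subspace and acts on it as $|0\rangle\langle1|$.

Thus $a$ is the restriction of an operator $\hat a$ with $[\hat a,\hat a^\dagger]=1$. The enlarged space is the Fock space of $\hat a$ times a remainder. We write $|n,e\rangle$ for $n$ quanta with remainder vector $e$. In particular $\psi=|0,e_0\rangle$.

Let $\phi_n$ be the normalized projection of $|n,e_0\rangle$ onto the physical subspace. The projection removes configurations with a multiply occupied block, whose total weight is at most $n^2/R^2$. On states with $n$ excitations in total, $\hat a$ has norm $\sqrt n$. Hence for fixed $n$,

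$$\phi_n\approx|n,e_0\rangle,\qquad\|a\phi_n\|\le\sqrt n,\qquad\langle\phi_n|a|\phi_{n+1}\rangle\approx\sqrt{n+1}. \tag{4.6}$$

The number of excitations in $\phi(b)$ is binomial with mean $R^2\sin^2(b/R)\le b^2$, and tends to a Poisson variable. Since $R/R'\to0$, the mode $a$ is asymptotically uniform on $\Lambda$. Therefore $\phi(b)$ approaches a coherent state:

$$\phi(b)\approx\sum_n\gamma_n|n,e_0\rangle,\qquad\gamma_n=e^{-b^2/2}\frac{(-ib)^n}{\sqrt{n!}},\qquad\|a\phi(b)\|\le|b| . \tag{4.7}$$

**The flow does not excite the mode.** Put $w_x=\alpha_xK_\psi\psi$. Since $\alpha_x\psi=0$, we have $\Gamma_{\alpha_x}(\phi,\psi)=i\langle\phi|w_x\rangle$ for every $\phi$. So (2.6) gives $\|w_x\|\le C$. Moreover

$$\sup_\phi|\mu(\phi,\psi)|=\|\bar w_\Lambda-\bar w_{\Lambda'}\|/\|u\| ,$$

where a bar denotes the average over a square.

The $w_x$ are translates of one vector $w_0$. Let $\nu_j$ be the spectral measure of the translations in $w_0$. It is a positive measure on the Brillouin zone, with mass at most $C^2$. Pass to a further subsequence, independent of $R$ and $R'$, along which $\nu_j\to\nu$ weakly. If $D_\Lambda(k)$ is the average of $e^{ik\cdot x}$ over $\Lambda$, then

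$$\lim_j\|\bar w_\Lambda-\bar w_{\Lambda'}\|^2=\int d\nu(k)\,|D_\Lambda(k)-D_{\Lambda'}(k)|^2 . \tag{4.8}$$

The integrand is at most $4$ and vanishes at $k=0$. At every other $k$ it tends to zero as the squares grow. By dominated convergence, $\sup_\phi|\mu(\phi,\psi)|\approx0$.

Now (4.5) gives $\|a\mathcal T_\sigma\psi\|\approx0$. Since $\hat a^\dagger\hat a\ge1$ on states with any quanta, there are unit vectors $e_\sigma$ such that

$$\mathcal T_\sigma\psi\approx|0,e_\sigma\rangle . \tag{4.9}$$

**The flow preserves every level.** We show by induction that

$$\mathcal T_\sigma\phi_n\approx|n,e_\sigma\rangle\qquad\text{for each fixed } n \text{ and } \sigma=\pm1. \tag{4.10}$$

The case $n=0$ is (4.9). Assume (4.10) for $n$. The vector $a\mathcal T_\sigma\phi_{n+1}$ has bounded norm by (4.5) and (4.6). Using (4.4), we find

$$\begin{aligned}\sqrt{n+1}\,\langle n+1,e_\sigma|\mathcal T_\sigma\phi_{n+1}\rangle&=\langle n,e_\sigma|\hat a|\mathcal T_\sigma\phi_{n+1}\rangle\\&\approx\langle\mathcal T_\sigma\phi_n|a|\mathcal T_\sigma\phi_{n+1}\rangle\\&\approx\sqrt{n+1}+\sigma\mu(\phi_n,\phi_{n+1}).\end{aligned}\tag{4.11}$$

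The left side has modulus at most $\sqrt{n+1}$. The squared moduli of the last line for $\sigma=\pm1$ add up to $2(n+1)+2|\mu(\phi_n,\phi_{n+1})|^2$. It follows that $\mu(\phi_n,\phi_{n+1})\approx0$. The overlap on the left of (4.11) therefore tends to $1$, which is (4.10) for $n+1$.

**The flow preserves the displacement.** By (4.3), (4.7) and (4.10),

$$\langle n,e_+|\mathcal T_+\phi(b)\rangle\approx\langle\phi_n|\phi(b)\rangle\approx\gamma_n .$$

Since $\sum_n|\gamma_n|^2=1$, these components exhaust the norm. Hence $\mathcal T_+\phi(b)\approx\sum_n\gamma_n|n,e_+\rangle$.

For unit vectors $\chi,\chi'$ we have

$$|\langle\chi|\hat a|\chi\rangle-\langle\chi'|\hat a|\chi'\rangle|\le\|\chi-\chi'\|\Big(\|\hat a\chi\|+\sqrt{1+\|\hat a\chi'\|^2}\Big).$$

In our case the last factor is bounded, by (4.5) and (4.7). So the expectation value of $a$ tends to $-ib$ both in $\phi(b)$ and in $\mathcal T_+\phi(b)$. Equation (4.4) then gives $\mu(\phi(b),\phi(b))\approx0$. Taking the real part,

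$$\bar m_\Lambda(\phi(b))\approx\bar m_{\Lambda'}(\phi(b)). \tag{4.12}$$

**The large square does not feel the small one.** Abbreviate $W=W_\Lambda(b/R)$ and $\phi=W\psi$. For every unit vector $\chi$, (2.4) gives

$$i\langle\chi|K_\phi\phi-WK_\psi\psi\rangle=\Gamma_1(\chi,\phi)-\Gamma_W(\chi,\psi).$$

By (2.2) and (2.6), the right side is bounded by a constant $C(R)$ that is independent of $j$, $R'$ and $\chi$. Thus $\|K_\phi\phi-WK_\psi\psi\|\le C(R)$.

The average $\bar\alpha$ of $\alpha_x$ over $\Lambda'$ commutes with $W$ and annihilates both $\phi$ and $\psi$. Also $\|\bar\alpha^\dagger\phi\|=1/R'$. Therefore

$$|\bar m_{\Lambda'}(\phi)-c_j|\le2\,\big|\langle\bar\alpha^\dagger\phi|K_\phi\phi-WK_\psi\psi\rangle\big|\le\frac{2C(R)}{R'}\approx0 . \tag{4.13}$$

Together with (4.12), this proves (4.1).

**Comparison with the edge estimate.** Integrate (4.1) in $b$ and insert the result in (3.3). As $R\to\infty$ at fixed $b_0$,

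$$|f(\theta)-f(0)-c\,\theta|\le\frac{C_0+o(1)}{R}\qquad\text{for }|\theta|\le\frac{b_0}R . \tag{4.14}$$

For small $\theta$, choose $R=\lfloor b_0/|\theta|\rfloor$. This gives

$$\limsup_{\theta\to0}\left|\frac{f(\theta)-f(0)}{\theta}-c\right|\le\frac{C_0}{b_0}. \tag{4.15}$$

Since $b_0$ is arbitrary, $f'(0)$ exists and equals $c$. The function $f$ does not depend on the sequences, so all limit points of $c_j$ agree. This establishes (3.1) and completes the proof.

## 5. A solvable large $N$ model

We now show that, under our hypotheses, a corner can appear at $N=\infty$, and can appear in a Rényi entropy at finite $N$. The model is a classical analog of a random tensor network [17].

Only two layers are active. One is the slab $A$, and the other, $B$, is adjacent to it. At each transverse site $y$, the layer $B$ holds a string $\xi_y$ of $3N$ qubits, each in the state $\cos t|0\rangle+\sin t|1\rangle$. For each edge $e=(y,y')$ it also holds the uniform superposition of all binary $N\times6N$ matrices $L_e$. A fixed circuit writes into $A$ a copy of $L_e$ and the $N$ bits

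$$Y_e=L_e\,(\xi_y,\xi_{y'})\mod 2 . \tag{5.1}$$

The circuit has finite depth, so this family is of the form (2.1). Each member is the unique ground state of a finite-range Hamiltonian with gap $1$, obtained by conjugating an on-site Hamiltonian.

Because $B$ retains $\xi$ and $L$, the matrix $\rho_A$ is diagonal and equals the probability distribution of $(L,Y)$. In this section we measure entropy in bits and drop the $t$-independent entropy of $L$. We write $p=\sin^2t$, with $0<t<\pi/4$.

Consider first $\mathrm{Tr}\rho_A^2$, the probability that two independent samples agree. Let $\eta_y=1$ if their strings at $y$ differ, and $\eta_y=0$ otherwise. The probability that $\eta_y=0$ is $\zeta=(p^2+(1-p)^2)^{3N}$. Given equal matrices, the two values of $Y_e$ agree with probability $2^{-N\max(\eta_y,\eta_{y'})}$, independently for different edges. Using $2\max(\eta,\eta')=\eta+\eta'+|\eta-\eta'|$, we obtain

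$$\mathrm{Tr}\rho_A^2\propto\zeta^{M^2}\sum_{\{\eta\}}\ \prod_yz^{\eta_y}\prod_e2^{-\frac N2|\eta_y-\eta_{y'}|},\qquad z=2^{-2N}\,\frac{1-\zeta}{\zeta}. \tag{5.2}$$

This is the square lattice Ising model in a magnetic field proportional to $\ln z$. At zero field it is spontaneously magnetized when $2^{-N/2}<\sqrt2-1$ [18], that is, for $N\ge3$. As $t$ runs from $0$ to $\pi/4$, $z$ increases with nonzero derivative from $0$ to $2^N-2^{-2N}>1$. The second Rényi entropy per unit area therefore has a corner at $z=1$ for every $N\ge3$.

Next consider the von Neumann entropy, which is the conditional Shannon entropy $H(Y|L)$. It is at most the entropy of $\xi$ and at most the number of bits in $Y$. With $h$ the binary entropy function, this gives $s\le N\min(3h(p),2)$.

For a lower bound, condition also on the number $k_y$ of ones in each string. This can only lower the entropy. The string $\xi_y$ is then uniform on $\binom{3N}{k_y}\equiv2^{Ng_y}$ values. Repeat the count that led to (5.2), dropping the factors that involve $|\eta_y-\eta_{y'}|$. The probability that two samples of $Y$ agree, averaged over $L$, is at most

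$$\prod_y\big(2^{-Ng_y}+2^{-2N}\big).$$

The Shannon entropy is at least minus the logarithm of the agreement probability. Jensen's inequality for the average over $L$ then gives $s\ge N\,\mathbb E\min(g_y,2)-1$. By the law of large numbers and Stirling's formula, $g_y\to3h(p)$ in probability. Hence

$$\lim_{N\to\infty}\frac{s(t)}N=\min\big(3h(p),\,2\big). \tag{5.3}$$

This has the structure found in [2]. Two cuts compete, one through the strings and one through the outputs. The second does not depend on the parameter, like the disconnected surface, and there is a corner where the two cross. By sections 3 and 4, however, $s(t)$ is continuously differentiable at every finite $N$. The corner in (5.3) is created by the large $N$ limit, while the one in (5.2) is not.

## 6. Comparison to gauge theory

Consider Hamiltonian $SU(N_c)$ lattice gauge theory, with each link restricted to a finite set of representations that includes the trivial one. The set may be as large as we like. We define the entropy using the tensor product of the link Hilbert spaces.

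At infinite coupling the vacuum is the product state with no electric flux. At sufficiently strong finite coupling it remains unique and uniformly gapped [19], so our result applies there without further assumptions. It continues to apply along any path of couplings on which the gap stays open. A local energy penalty for violating Gauss's law may be included in the Hamiltonian. That such a path extends to weak coupling is the usual expectation for a confining theory, and we do not prove it.

A slab that is $l$ sites wide has physical width $l\,a_{\rm lat}(g)$, where $a_{\rm lat}$ is the lattice spacing in units of the confinement scale. Varying the coupling $g$ moves this width through the critical value. A first order entanglement transition would therefore appear as a corner in $s(g)$. We have shown that in $2+1$ and $3+1$ dimensions there is no such corner, for any finite $N_c$, any truncation and any $l$. The analogy with thermal deconfinement thus fails at finite $N_c$.

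There is no conflict with [2]. Our constants depend on the dimension of the site Hilbert space, so $s'$ can become arbitrarily steep as $N_c$ grows, as it does in section 5.

There is also no conflict with [5], which measures a two-replica quantity. Section 5 shows that the second Rényi entropy can have a true first order transition in a family of states whose von Neumann entropy has none. Two-replica simulations therefore cannot by themselves determine the order of the entanglement transition.

## 7. Discussion

We have shown that the area law coefficient is continuously differentiable throughout a trivial gapped phase in two and three spatial dimensions. The proof used only that $A$ is a fixed finite union of layers. It therefore also applies to the mutual information of parallel slabs, whose holographic transition is likewise first order. Since $t$ may be real time, it also excludes discontinuous saturation, of the kind found holographically in [20], for slabs after a local Hamiltonian quench from a product state.

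The conclusion cannot be strengthened to two derivatives. Pairs $\cos t|00\rangle+\sin t|11\rangle$ placed across the cut give $s\sim-t^2\ln t^2$ near $t=0$. Nor have we excluded a continuous transition near $l_{\rm crit}$.

The restriction on the dimension enters in (4.14). With $D=d-1$ transverse directions, a displacement $b$ of the collective mode corresponds to $\theta=b/R^{D/2}$. A corner then contributes $|b|R^{D/2}$, while the edge contributes $R^{D-1}$. The first can dominate at fixed $b$ and large $R$ only if $D\le2$. We prove nothing for $d\ge4$, where the analogy with random field magnets suggests that a corner can survive.

The same counting suggests a gravitational picture, which we offer only as a heuristic. The entropy behaves approximately as the expectation value of a minimal area [8, 21]. The minimum is taken before the average, so area fluctuations act as quenched disorder. Switching a patch from one surface to the other costs of order $N_c^2R^{D-1}$, and can gain a fluctuation of order $N_cR^{D/2}$. For $D=2$ the competition is marginal, and one expects the rounding to set in only at exponentially large transverse sizes.

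The main open problem is the continuum limit. Our bounds are not uniform in the lattice spacing, so they leave open the possibility that a corner re-forms as the cutoff is removed. Excluding this would require a version of (2.6) and (3.3) for ultraviolet finite combinations of entropies.
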